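\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand\ge\geqslant
\renewcommand\le\leqslant
\newcommand{\FP}{{\rm P}}
\newcommand{\FQ}{{\rm Q}}
\newcommand{\bP}{\overline{\rm P}{}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}

\numberwithin{equation}{section}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}{\bf Corollary}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{\LARGE\bf Legendre functions of fractional degree:\\
transformations by elementary substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Legendre and Ferrers functions of degrees $-1/3$, $-1/4$ and $-1/6$ satisfy
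twenty-four algebraic transformation formulas, which Maier obtained by
lifting differential equations to six algebraic curves and matching
asymptotic expansions. Here all of them are derived from five substitutions
in classical integrals, followed by one analytic continuation. The two sides
of a formula are two evaluations of a single integral, taken between adjacent
roots of a cubic. No differential equation or asymptotic expansion is used,
and the constant factors come out of the substitutions. The derivation also
corrects the definition of an auxiliary function; with the definition
originally printed, two of the formulas fail for general order.
\end{abstract}

\section{Introduction}

A Legendre function of half-odd-integer degree and integer order can be
written in terms of complete elliptic integrals. Ramanujan's theories of
signature $r=3,4,6$ show that this is also true of the Ferrers functions
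$\FP_{-1/r}$, provided that the argument is transformed
algebraically~\cite{BBG}. Maier~\cite{Maier} embedded Ramanujan's formulas in
a system of twenty-four identities. They involve functions of both kinds, on
and off the cut, and half of them allow an arbitrary complex order~$-\alpha$.
A typical member is
\begin{equation}
\label{eq:sample}
\FP_{-1/6}^{-\alpha}(\cos\theta)
=3^{3\alpha/2}A\,P_{2\alpha-1/2}^{-\alpha}\bigl(A^2\cos(\theta/3)\bigr),
\qquad A=\sqrt[4]{\frac{3\sin(\theta/3)}{\sin\theta}},\quad 0<\theta<\pi .
\end{equation}

In \cite{Maier} the identities are attached to six rational curves. On each
curve, two Legendre equations are lifted to equations with as many as eight
singular points, and the lifts are found by computation to coincide. Each
identity then requires a comparison of asymptotic behaviors, and three of them
require two-term or logarithmic expansions.

\smallskip
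\emph{Overview of results.}---A short proof is given of the whole system,
\cite[Theorems and Corollaries 3.1--3.6]{Maier}, on the full ranges of
argument and order. One correction to the statement is unavoidable. The
identities labelled $I_4(\overline i)$ and $I_6(\overline i)$ contain an
auxiliary function~$\tP$, and they are false for general~$\alpha$ if $\tP$ has
the meaning printed in \cite[\S\,2]{Maier}. They are proved below with the
definition repaired. The formulas that the printed function does satisfy are
also obtained. The other twenty-two identities hold exactly as printed.

\smallskip
\emph{Methods.}---Let $0<a<b$. The proof rests on one integrand, built from
the cubic $x(x-a)(x-b)$ and integrated over $(a,b)$ and over $(0,a)$. An
exponential substitution and an affine one evaluate this pair of integrals in
three ways. The results are the right sides of the identities, and they do not
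depend on any special choice of $a,b$. For each of the three signatures, a
trigonometric substitution turns the same pair into Mehler--Dirichlet
integrals, which are the left sides. Three signatures, three evaluations and
two intervals give eighteen identities. The last six follow by continuing
around the point where both arguments equal~$1$.

Apart from the definitions and standard analytic properties of the functions,
only textbook integral representations are quoted. In each of these the degree
and order are independent parameters, and the degrees $-1/r$ play no special
role.

\smallskip
\emph{Earlier work.}---Ramanujan's identities, which are of order zero, were
proved by Berndt, Bhargava and Garvan~\cite{BBG}; Zhou~\cite{Zhou} lists them
in Legendre notation. Garvan~\cite{Garvan} extended the one of signature~$6$
to arbitrary order. Identities of this kind can also be assembled from
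Goursat's hypergeometric transformations~\cite{Goursat}, and
Otsubo~\cite{Otsubo} has streamlined the verification of such transformations
by differential equations.

The work closest to the present paper is that of Shen and Robinson, at order
zero. The use of Chebyshev polynomials for all three signatures is
Shen's~\cite{Shen17}. The substitution employed below for $r=6$ is, when
$\alpha=0$, the one by which Robinson~\cite{Rob6} proves Ramanujan's
signature-$6$ formulas; he credits the idea to \cite[Theorem~3.2]{Shen13}. For
$r=3,4$, Robinson~\cite{Rob3,Rob4} derives Ramanujan's formulas from elliptic
functions introduced by Shen. That one Euler integral can be read as several
Legendre functions, as in Lemma~\ref{lem:right}, is a classical source of
quadratic transformations. The contribution here is to combine these ideas in
one pair of integrals that carries the order~$\alpha$, covers both curves of
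each signature and both kinds of function, and makes elliptic functions
unnecessary.

\smallskip
\emph{Structure of paper.}---Section~\ref{sec:norm} fixes the notation and
records the classical integrals. The identities are stated in
section~\ref{sec:main}. The pair of integrals is introduced in
section~\ref{sec:pair}, and the proof is carried out in
section~\ref{sec:derivation}. Section~\ref{sec:aux} concerns the correction.

\section{Normalizations and integral representations}
\label{sec:norm}

The Ferrers functions $\FP_\nu^\mu,\FQ_\nu^\mu$ are analytic off
$(-\infty,-1]\cup[1,\infty)$, and the Legendre functions $P_\nu^\mu,Q_\nu^\mu$
are analytic off $(-\infty,1]$. They are normalized as in
\cite[Ch.~14]{DLMF}. Thus $\FP_\nu^{-\mu}(z)$ for $-1<z<1$, and
$P_\nu^{-\mu}(z)$ for $z>1$, are both given by
\begin{equation}
\label{eq:def}
\frac1{\Gamma(\mu+1)}\left|\frac{1-z}{1+z}\right|^{\mu/2}
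{}_2F_1\Bigl(-\nu,\nu+1;\,\mu+1;\,\frac{1-z}2\Bigr).
\end{equation}
As in \cite{Maier}, let $\hQ_\nu^\mu=\ee^{-\mu\pi\ii}Q_\nu^\mu$ and
$\bP_\nu^\mu(z)=\FP_\nu^\mu(-z)$. The two families are connected by
\cite[\S\,14.23]{DLMF}
\begin{subequations}
\begin{alignat}{2}
\FP_\nu^\mu(z)&=\ee^{\pm\mu\pi\ii/2}P_\nu^\mu(z),&\qquad&\pm\operatorname{Im}z>0,
\label{eq:cutP}\\
\FQ_\nu^\mu(z)&=\tfrac12\bigl[\ee^{\mu\pi\ii/2}\hQ_\nu^\mu(z-\ii0)
+\ee^{-\mu\pi\ii/2}\hQ_\nu^\mu(z+\ii0)\bigr],&&-1<z<1.
\label{eq:cutQ}
\end{alignat}
\end{subequations}
The auxiliary Legendre function is defined here, for $z>1$, by
\begin{equation}
\label{eq:tilde}
\tP_\nu^\mu(z)=\tfrac12\bigl[P_\nu^\mu(-z+\ii0)+P_\nu^\mu(-z-\ii0)\bigr]
=\cos(\nu\pi)P_\nu^\mu(z)-\tfrac2\pi\sin[(\nu+\mu)\pi]\,\hQ_\nu^\mu(z),
\end{equation}
where the second equality comes from \cite[3.3(10)]{Erdelyi}. The functions
$\FP,\bP,P,\tP$ are entire in $(\nu,\mu)$, and $\FQ,\hQ$ are meromorphic.

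Ordered pairs will be abbreviated: $(u,v)_\nu^\mu(z)$ stands for
$(u_\nu^\mu(z),v_\nu^\mu(z))$, and $\bigl(\int_I,\int_J\bigr)$ for the
integrals of one integrand over $I$ and over~$J$. Throughout,
\[
G=\Gamma(\alpha+\tfrac12)/\sqrt\pi ,
\]
so that $G=1$ when $\alpha=0$. In the rest of this section,
$0\le\alpha<\frac12$.

\smallskip
\emph{Mehler--Dirichlet integrals.}---Let $0<\theta<\pi$ and
$\Delta=|\cos\phi-\cos\theta|$. The Mehler--Dirichlet formula
\cite[14.12.1]{DLMF} is
\[
\FP_{\lambda-1/2}^{-\alpha}(\cos\theta)
=\frac1{\pi G}\int_{-\theta}^{\theta}
\Bigl[\frac{\Delta}{\sin\theta}\Bigr]^{\alpha}\,
\frac{\cos\lambda\phi\,\dd\phi}{\sqrt{2\Delta}} .
\]
If $w$ is any linear combination of $\cos\lambda\phi$ and $\sin\lambda\phi$,
the even parts of $w(\phi)$ and $w(\pi+\phi)$ are $w(0)\cos\lambda\phi$ and
$w(\pi)\cos\lambda\phi$. Applying the formula at $\theta$ and at $\pi-\theta$
therefore gives
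\begin{equation}
\label{eq:MD}
\bigl(w(0)\FP,\;w(\pi)\bP\bigr)_{\lambda-1/2}^{-\alpha}(\cos\theta)
=\frac1{\pi G}\left(\int_{-\theta}^{\theta},\int_{\theta}^{2\pi-\theta}\right)
\Bigl[\frac{\Delta}{\sin\theta}\Bigr]^{\alpha}\,
\frac{w(\phi)\,\dd\phi}{\sqrt{2\Delta}} .
\end{equation}
The hyperbolic counterparts (\cite[\S\,3.7]{Erdelyi}, \cite[8.715]{GR}) state
that if $\eta>0$, $\lambda>\alpha-\frac12$ and $\delta=|\cosh t-\cosh\eta|$,
then
\begin{equation}
\label{eq:MDh}
\bigl(P,\;\tfrac1\pi\hQ\bigr)_{\lambda-1/2}^{-\alpha}(\cosh\eta)
=\frac1{\pi G}\left(\int_{-\eta}^{\eta},\int_{\eta}^{\infty}\right)
\Bigl[\frac{\delta}{\sinh\eta}\Bigr]^{\alpha}\,
\frac{\ee^{-\lambda t}\,\dd t}{\sqrt{2\delta}} .
\end{equation}

\smallskip
\emph{Euler integrals.}---Let $\mu>\nu>-1$. In Euler's integral
\cite[15.6.1]{DLMF} for the ${}_2F_1$ of \eqref{eq:def}, replace the
variable~$s$ by $t=1-(1-z)s$. One finds that \eqref{eq:def} equals
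\[
\frac{|1-z^2|^{-\mu/2}}{2^{\nu}\,\Gamma(\nu+1)\Gamma(\mu-\nu)}
\int_J|1-t^2|^{\nu}\,|z-t|^{\mu-\nu-1}\,\dd t,
\]
where $J$ is the interval between $z$ and~$1$. If $z>1$ and $\mu<\nu+1$, the
same integrand gives (\cite[\S\,3.7]{Erdelyi}, \cite[8.712]{GR})
\[
\hQ_\nu^{-\mu}(z)=\frac{\Gamma(\nu-\mu+1)\,(z^2-1)^{-\mu/2}}{2^{\nu+1}\,\Gamma(\nu+1)}
\int_{-1}^1(1-t^2)^{\nu}(z-t)^{\mu-\nu-1}\,\dd t .
\]
Take $\nu=\alpha-\frac12$ and $\mu=2\alpha$, and write $h=|(1-t^2)(z-t)|$.
Since $\Gamma(\frac12+\alpha)\Gamma(\frac12-\alpha)=\pi/\cos(\alpha\pi)$,
these formulas become the single statement
\begin{equation}
\label{eq:Euler}
v_{\alpha-1/2}^{-2\alpha}(z)=\frac1{\pi G^2}\int_J
\Bigl[\frac{h}{2|1-z^2|}\Bigr]^{\alpha}\,\frac{\sqrt2\,\dd t}{\sqrt h}.
\end{equation}
For $-1<z<1$ it holds with $v=\FP$, $J=(z,1)$, and hence, by reflection, with
$v=\bP$, $J=(-1,z)$. For $z>1$ it holds with $v=P$, $J=(1,z)$, and with
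$v=\frac2\pi\cos(\alpha\pi)\hQ$, $J=(-1,1)$.

\section{Main results}
\label{sec:main}

The six theorems of \cite[\S\,3]{Maier} are gathered here into two, and their
labels are kept.

\begin{definition*}
The curves $\mathcal C_r,\mathcal C_r'$ have left argument $L$, right
argument~$R$ and prefactor~$A$ given, for $0<p<p_*$, by the following table.
\[
\renewcommand\arraystretch{2.3}
\begin{array}{ccccc}
\hline
\text{Curve}&L&R&A&p_*\\
\hline\hline
\mathcal C_4&2p^2-1&\dfrac1p&\dfrac1{\sqrt p}&\infty\\
\mathcal C_6&1-54\,\dfrac{p^2-1}{(p^2-3)^3}&\dfrac{3+p^2}{4p}&\sqrt{\dfrac{3-p^2}{2p}}&\sqrt3\\
\mathcal C_3&1-54\,\dfrac{p^2-1}{(p^2-3)^3}&\dfrac{27-18p^2-p^4}{8p^3}&\dfrac{3-p^2}{2p^{3/2}}&\sqrt3\\[1ex]
\hline
\mathcal C_4'&1-2\,\dfrac{(p-1)^2}{(p+1)^2}&\dfrac2p-1&\sqrt{\dfrac{1+p}{2p}}&\infty\\
\mathcal C_6'&-1+2\,\dfrac{p^2(p^2-9)^2}{(p^2+3)^3}&\dfrac{3-p^2}{2p}&\sqrt{\dfrac{3+p^2}{4p}}&3\\
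\mathcal C_3'&-1+2\,\dfrac{p^2(p^2-9)^2}{(p^2+3)^3}&\dfrac{27-18p^2-p^4}{8p^3}&\dfrac{3+p^2}{4p^{3/2}}&3\\[1ex]
\hline
\end{array}
\]
On $\mathcal C_3$ and $\mathcal C_3'$, equivalently,
$1\mp R=(p\mp1)(3\pm p)^3/(8p^3)$. Further, let $C_4=2^\alpha$,
$C_6=3^{3\alpha/2}$ and $C_3=1$; and let $k=1$ if $r=4$, and $k=2$ otherwise.
\end{definition*}

\begin{theorem}
\label{thm:I}
Let $\alpha\in\mathbb C$ if $r=4$ or\/ $6$, and $\alpha=0$ if $r=3$. On the
curve\/ $\mathcal C_r$, the identity
\[
u_{-1/r}^{-\alpha}(L)=C_r\,A\;v_{k\alpha-1/2}^{-\alpha}(R)
\]
holds for each of the following choices.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{llll}
\hline
\text{\rm Label}&u&v&p\text{ \rm range}\\
\hline\hline
I_r(i)&P&\FP&(1,p_*)\\
I_r(\overline i)&\csc(\pi/r)\,\tP&(2/\pi)\,\FQ&(1,p_*)\\
I_r(ii)&\FP&P&(0,1)\\
I_r(\overline{ii})&\csc(\pi/r)\,\bP&(2/\pi)\,\hQ&(0,1)\\
\hline
\end{array}
\]
\end{theorem}

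\begin{theorem}
\label{thm:Ip}
Let $\alpha\in\mathbb C$ if $r=6$, and $\alpha=0$ if $r=3$ or\/ $4$. On the
curve\/ $\mathcal C_r'$, the identity
\[
u_{-1/r}^{-\alpha}(L)=C_r\,G\,A\;v_{\alpha-1/2}^{-2\alpha}(R)
\]
holds for each of the following choices.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{llll}
\hline
\text{\rm Label}&u&v&p\text{ \rm range}\\
\hline\hline
I_r'(i)&\FP&\FP&(1,p_*)\\
I_r'(\overline i)&\frac12\csc(\pi/r)\,\bP&\bP&(1,p_*)\\
I_r'(ii)&\FP&P&(0,1)\\
I_r'(\overline{ii})&\frac12\csc(\pi/r)\,\bP&(2/\pi)\cos(\alpha\pi)\,\hQ&(0,1)\\
\hline
\end{array}
\]
\end{theorem}

At a value of $\alpha$ where a factor on the right is singular, the right side
means its limit in~$\alpha$. The existence of that limit is part of each
theorem.

The trigonometric forms, and the proof itself, involve the three functions
\begin{equation}
\label{eq:beta}
\beta_4(\theta)=1+\sin\frac\theta2,\qquad
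\beta_6(\theta)=\frac2{\sqrt3}\sin\frac{\pi+\theta}3,\qquad
\beta_3(\theta)=2\Bigl(1-\cos\frac{\pi+\theta}3\Bigr)\beta_6(\theta).
\end{equation}
By the addition formulas,
$\beta_6(\theta)=\cos(\theta/3)+\sin(\theta/3)/\sqrt3$ and
$\beta_3(\theta)=2\beta_6(\theta)-\beta_6(-2\theta)$.

\begin{corollary}
\label{cor:trig}
Let\/ $0<\theta<\pi$ and\/ $\xi>0$. Identities $I_r(ii),I_r(\overline{ii})$
hold with $L=\cos\theta$, $A>0$ and
\begin{alignat*}{3}
&r=4:&\quad A^4&=\sec^2(\theta/2),&\qquad R&=A^2;\\
&r=6:&A^4&=\frac{3\sin(\theta/3)}{\sin\theta},&R&=A^2\cos(\theta/3);\\
&r=3:&A^4&=\frac{3\sin(\theta/3)\cos^2(\theta/6)}{\sin\theta\,\cos^2(\theta/2)},
&R&=A^2\,[2\cos(\theta/3)-\cos(2\theta/3)].
\end{alignat*}
Identities $I_r(i),I_r(\overline i)$ hold with the same expressions, taken at
$\theta=\ii\xi$. The identities of type $I_r'$ hold with
\[
L=\cos\theta,\qquad A=\beta_r(\pm\theta)^{-1/2},\qquad
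R=2\,\frac{\beta_r(\mp\theta)}{\beta_r(\pm\theta)}-1,
\]
the upper signs applying to $(i),(\overline i)$ and the lower to
$(ii),(\overline{ii})$.
\end{corollary}

\section{A pair of integrals}
\label{sec:pair}

\begin{definition*}
Let $0<a<b$, $0\le\alpha<\frac12$ and $k\in\{1,2\}$. With
$f=|x(x-a)(x-b)|$, set
\begin{equation}
\label{eq:Omega}
\Omega_k(a,b)=\frac1{\pi G}\left(\int_a^b,\int_0^a\right)
\left[\frac{x^{k-2}f}{(ab)^{k/2}(b-a)}\right]^{\alpha}\frac{\dd x}{\sqrt f}.
\end{equation}
Both integrals converge, and $\Omega_1=\Omega_2$ when $\alpha=0$.
\end{definition*}

This pair supplies all the right sides that will be needed.

\begin{lemma}
\label{lem:right}
One has
\begin{subequations}
\begin{align}
\Omega_k(a,b)&=(ab)^{-1/4}\,\bigl(P,\;\tfrac1\pi\hQ\bigr)_{k\alpha-1/2}^{-\alpha}
\Bigl(\frac{a+b}{2\sqrt{ab}}\Bigr),\label{eq:A}\\
\Omega_2(a,b)&=G\,b^{-1/2}\,\bigl(\FP,\;\bP\bigr)_{\alpha-1/2}^{-2\alpha}
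\Bigl(\frac{2a}b-1\Bigr),\label{eq:B}\\
\Omega_2(a,b)&=G\,a^{-1/2}\,\bigl(P,\;\tfrac2\pi\cos(\alpha\pi)\hQ\bigr)_{\alpha-1/2}^{-2\alpha}
\Bigl(\frac{2b}a-1\Bigr).\label{eq:C}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Write $a=m\ee^{-\eta}$ and $b=m\ee^{\eta}$, so that $m=\sqrt{ab}$, and
substitute $x=m\ee^{-t}$. Then $f=2mx^2\delta$, with
$\delta=|\cosh t-\cosh\eta|$, and $b-a=2m\sinh\eta$. The bracket in
\eqref{eq:Omega} becomes $\ee^{-kt}\delta/\sinh\eta$, while
$|\dd x|/\sqrt f=\dd t/\sqrt{2m\delta}$. Formula \eqref{eq:MDh} with
$\lambda=k\alpha$ now gives \eqref{eq:A}.

Next let $m=b$ or $m=a$, and substitute $x=m(1+t)/2$. The roots $0,a,b$ go to
$-1,z,1$ in the first case and to $-1,1,z$ in the second, where $z$ is the
argument in \eqref{eq:B} or \eqref{eq:C} respectively. In both cases
$f=(m/2)^3h$, and the product $ab(b-a)$ of the distances between the roots
equals $(m/2)^3\cdot2|1-z^2|$. Also
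$\dd x/\sqrt f=m^{-1/2}\sqrt2\,\dd t/\sqrt h$. Formula \eqref{eq:Euler} gives
\eqref{eq:B} and~\eqref{eq:C}.
\end{proof}

\section{Derivation of main results}
\label{sec:derivation}

Until the last step of this section, $0\le\alpha<\frac12$, with $\alpha=0$ if
$r=3$. The left sides come from the same pair of integrals, at special values
of $a$ and~$b$.

\begin{lemma}
\label{lem:left}
Let\/ $0<\theta<\pi$, $a=\beta_r(-\theta)$ and $b=\beta_r(\theta)$. Then
$0<a<b$, and
\begin{equation}
\label{eq:left}
\bigl(\FP,\;\tfrac12\csc(\pi/r)\,\bP\bigr)_{-1/r}^{-\alpha}(\cos\theta)
=C_r\,\Omega_k(a,b).
\end{equation}
\end{lemma}

\begin{proof}
In each signature, a decreasing substitution $x=x(\phi)$ turns
\eqref{eq:Omega} into \eqref{eq:MD} with $\lambda=\frac12-\frac1r$. As before,
$\Delta=|\cos\phi-\cos\theta|$.

\smallskip
\emph{Signature $4$.}---Let $x=1-\sin(\phi/2)=2\sin^2((\pi-\phi)/4)$. As
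$\phi$ increases through $-\theta,\theta,\pi$, this decreases through $b,a,0$.
Moreover
\[
f/x=\bigl|\sin^2(\phi/2)-\sin^2(\theta/2)\bigr|=\Delta/2,\qquad
\sqrt{ab}\,(b-a)=\sin\theta .
\]
The bracket in $\Omega_1$ is therefore $\Delta/(2\sin\theta)$, which accounts
for $C_4$, and
\[
\frac{|\dd x|}{\sqrt f}=\frac{2\,|\dd\sqrt x\,|}{\sqrt{\Delta/2}}
=\frac{w(\phi)\,\dd\phi}{\sqrt{2\Delta}},\qquad
w(\phi)=\sqrt2\,\cos\frac{\pi-\phi}4 .
\]
Here $w(0)=1$ and $w(\pi)=\csc(\pi/4)$. The integrand is symmetric about
$\phi=\pi$, so its integral over $(\theta,\pi)$ is half the second integral in
\eqref{eq:MD}. This proves \eqref{eq:left} for $r=4$.

\smallskip
\emph{Signature $6$.}---Let $y=\cos((2\pi-\phi)/3)$. As $\phi$ increases
through $-\theta,\theta,2\pi-\theta$, this increases through
\[
e_3=-\cos\frac{\pi-\theta}3,\qquad e_2=-\cos\frac{\pi+\theta}3,\qquad
e_1=\cos\frac\theta3 .
\]
By the triple-angle formula,
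\begin{equation}
\label{eq:cubic}
\cos\phi-\cos\theta=4y^3-3y-\cos\theta=4(y-e_1)(y-e_2)(y-e_3).
\end{equation}
Put $x=\frac23(e_1-y)$. Since $\frac23(e_1-e_2)=\beta_6(-\theta)$ and
$\frac23(e_1-e_3)=\beta_6(\theta)$, the variable $x$ decreases through
$b,a,0$, and $f=2\Delta/27$ by \eqref{eq:cubic}. Also
\[
ab(b-a)=\Bigl(\cos^2\frac\theta3-\frac13\sin^2\frac\theta3\Bigr)
\frac2{\sqrt3}\sin\frac\theta3=\frac{2\sin\theta}{3\sqrt3}.
\]
The bracket in $\Omega_2$ is therefore $3^{-3/2}\Delta/\sin\theta$, which
accounts for $C_6$, and
\[
\frac{|\dd x|}{\sqrt f}=\frac{2\sqrt3\,\dd y}{\sqrt{2\Delta}}
=\frac{w(\phi)\,\dd\phi}{\sqrt{2\Delta}},\qquad
w(\phi)=\frac2{\sqrt3}\sin\frac{2\pi-\phi}3 .
\]
As $w(0)=1$ and $w(\pi)=1=\frac12\csc(\pi/6)$, this proves \eqref{eq:left} for
$r=6$.

\smallskip
\emph{Signature $3$.}---Keep $y$ and the $e_j$, all of which exceed $-1$, but
put
\[
x=\frac N{1+y}-\frac N{1+e_1},\qquad N=\tfrac43(1+e_1)(1+e_2)(1+e_3).
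\]
At $y=e_2$ this equals $2(1+e_3)\beta_6(-\theta)=\beta_3(-\theta)$, and at
$y=e_3$ it equals $\beta_3(\theta)$. So again $x$ decreases through $b,a,0$.
By \eqref{eq:cubic},
\[
f=\prod_{j=1}^3\frac{N\,|y-e_j|}{(1+y)(1+e_j)}=\frac{N^2\Delta}{3(1+y)^3}.
\]
Since $|\dd x|=N\,\dd y/(1+y)^2$ and $\sqrt{1+y}=\sqrt2\cos((2\pi-\phi)/6)$,
\[
\frac{|\dd x|}{\sqrt f}=\frac{2\sqrt6\;\dd\sqrt{1+y}}{\sqrt{2\Delta}}
=\frac{w(\phi)\,\dd\phi}{\sqrt{2\Delta}},\qquad
w(\phi)=\frac2{\sqrt3}\sin\frac{2\pi-\phi}6 .
\]
Now $w(0)=1$ and $w(\pi)=\frac12\csc(\pi/3)$. The bracket does not enter,
because $\alpha=0$.
\end{proof}

Equating the evaluations in Lemmas \ref{lem:right} and~\ref{lem:left} yields
eighteen identities in trigonometric form. The next two steps merely express
them in terms of~$p$.

\smallskip
\emph{The curves $\mathcal C_r$.}---Equations \eqref{eq:left} and \eqref{eq:A}
give $I_r(ii)$ and $I_r(\overline{ii})$, with
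\[
L=\cos\theta,\qquad A^{-4}=ab,\qquad R=A^2(a+b)/2 .
\]
If $r=4$, then $(a+b)/2=1$ and $ab=\cos^2(\theta/2)$; the choice
$p=\cos(\theta/2)\in(0,1)$ gives $\mathcal C_4$. If $r=6$ or~$3$, let
$c=\cos(\theta/3)$. Setting $y=-1$ in the cubic of \eqref{eq:cubic} shows that
$4(1+e_2)(1+e_3)=(1+\cos\theta)/(1+c)=(2c-1)^2$. Hence, by \eqref{eq:beta} and
the line following it,
\begin{equation}
\label{eq:c}
\begin{aligned}
r&=6:&\quad ab&=\tfrac13(4c^2-1),&\quad (a+b)/2&=c;\\
r&=3:&ab&=\tfrac13(4c^2-1)(2c-1)^2,&(a+b)/2&=1+2c-2c^2;
\end{aligned}
\end{equation}
and in both cases $1-L=(1-c)(2c+1)^2$. Put $c=(3+p^2)/(6-2p^2)$, which maps
$0<p<1$ onto $\frac12<c<1$. Then
\[
2c+1=\frac6{3-p^2},\quad 2c-1=\frac{2p^2}{3-p^2},\quad
1-c=\frac{3(1-p^2)}{2(3-p^2)},\quad
1+2c-2c^2=\frac{27-18p^2-p^4}{2(3-p^2)^2},
\]
from which the rows $\mathcal C_6$ and $\mathcal C_3$ of the table are read
off.

\smallskip
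\emph{The curves $\mathcal C_r'$.}---Let $\theta$ range over $(-\pi,\pi)$, and
set
\begin{equation}
\label{eq:primed}
L=\cos\theta,\qquad A=\beta_r(\theta)^{-1/2},\qquad
R=2\beta_r(-\theta)/\beta_r(\theta)-1 .
\end{equation}
For $\theta>0$, equations \eqref{eq:left} and \eqref{eq:B} give $I_r'(i)$ and
$I_r'(\overline i)$. For $\theta<0$, equation \eqref{eq:left} at $|\theta|$
and equation \eqref{eq:C} give $I_r'(ii)$ and $I_r'(\overline{ii})$. (When
$r=4$ this uses $\Omega_1=\Omega_2$, so $\alpha$ is taken to be~$0$.)

If $r=4$, put $\sin(\theta/2)=(p-1)/(p+1)$. Then $\beta_4(\theta)=2p/(p+1)$
and $\beta_4(-\theta)=2/(p+1)$, which gives $\mathcal C_4'$. If $r=6$ or~$3$,
put $\psi=(\pi+\theta)/3$ and $p=\sqrt3\tan(\psi/2)$, so that
$\cos\psi=(3-p^2)/(3+p^2)$ and $\sin\psi=2\sqrt3\,p/(3+p^2)$. Replacing
$\theta$ by $-\theta$ replaces $\psi$ by $2\pi/3-\psi$. Thus
\begin{alignat*}{2}
\beta_6(\theta)&=\frac{4p}{3+p^2},&\qquad
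\beta_6(-\theta)&=\frac{(1+p)(3-p)}{3+p^2},\\
\beta_3(\theta)&=\frac{4p^2}{3+p^2}\,\beta_6(\theta),&
\beta_3(-\theta)&=\frac{(3-p)^2}{3+p^2}\,\beta_6(-\theta).
\end{alignat*}
Together with $1+L=1-\cos3\psi=(1-\cos\psi)(1+2\cos\psi)^2$, these give
$\mathcal C_6'$ and $\mathcal C_3'$. For each $r$, the intervals
$-\pi<\theta<0$ and $0<\theta<\pi$ correspond to $0<p<1$ and $1<p<p_*$.

\smallskip
\emph{Continuation around $p=1$.}---Only $I_r(i)$ and $I_r(\overline i)$ are
still to be derived. On each curve $\mathcal C_r$, the real rational functions
$L,R$ satisfy $L(1)=R(1)=1$ and $L'(1)>0>R'(1)$. So in a small disc $D$
centered at $p=1$, the imaginary part of $L$ has the sign of
$\operatorname{Im}p$, and that of $R$ has the opposite sign. Both sides of
$I_r(ii)$ and of $I_r(\overline{ii})$ are then analytic on
$D\setminus[1,\infty)$, and these identities hold throughout that set.

Write $\mu=-\alpha$, and suppress the indices. If
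$\pm\operatorname{Im}p>0$, then \eqref{eq:cutP} gives
\[
\FP(L)=\ee^{\pm\mu\pi\ii/2}P(L),\qquad
P(R)=\ee^{\pm\mu\pi\ii/2}\FP(R),\qquad
\bP(L)=\ee^{\mp\mu\pi\ii/2}P(-L).
\]
The two identities become
\[
P(L)=C_rA\,\FP(R),\qquad
\csc(\pi/r)\,P(-L)=C_rA\,\tfrac2\pi\,\ee^{\pm\mu\pi\ii/2}\hQ(R).
\]
Let $p$ tend to a real point of $D$ to the right of~$1$. The first equation is
then $I_r(i)$. By \eqref{eq:tilde} and \eqref{eq:cutQ}, the mean of the upper
and lower limits of the second is $I_r(\overline i)$. The table shows that
$L>1$ and $-1<R<1$ on the whole of $(1,p_*)$. Both sides of each identity are
therefore real-analytic on that interval, and the identities hold on all
of~it.

\smallskip
\emph{Complex order.}---Every identity that contains $\alpha$ has now been
proved for $0\le\alpha<\frac12$. For fixed~$p$, its left side is entire
in~$\alpha$ and its right side is meromorphic. Hence the two sides agree
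identically, and the singularities of the right side are removable. This
completes the proof of Theorems \ref{thm:I} and~\ref{thm:Ip}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:trig}]
The primed identities were obtained in the stated form in \eqref{eq:primed}.
For the unprimed ones, use $p=\cos(\theta/2)$ if $r=4$. Otherwise use
\eqref{eq:c}, with $4c^2-1=\sin\theta/\sin(\theta/3)$ and
$2c-1=\cos(\theta/2)/\cos(\theta/6)$. The relations among $L,R,A^2$ and $c$
are identities between rational functions of~$p$. They remain true when
$\theta=\ii\xi$, and $\xi>0$ corresponds to $1<p<p_*$.
\end{proof}

\section{The auxiliary function}
\label{sec:aux}

In \cite[\S\,2]{Maier}, the symbol $\tP_\nu^\mu$ denotes the function
\[
\check P_\nu^\mu=\cos[(\nu+\mu)\pi]\,P_\nu^\mu
-\tfrac2\pi\cos(\mu\pi)\sin[(\nu+\mu)\pi]\,\hQ_\nu^\mu .
\]
In terms of the function defined in \eqref{eq:tilde},
\begin{equation}
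\label{eq:compare}
\check P_\nu^\mu=\cos(\mu\pi)\,\tP_\nu^\mu-\sin(\mu\pi)\sin(\nu\pi)\,P_\nu^\mu .
\end{equation}
The two agree when $\mu$ is an even integer. In particular,
$I_3(\overline i)$ is unaffected, as is the reduction to complete elliptic
integrals in \cite[\S\,6]{Maier}, which uses $I_r(\overline i)$ only at order
zero.

For general order, $I_4(\overline i)$ and $I_6(\overline i)$ are false with
$\check P$ in place of~$\tP$. To see this independently of the proof above,
take $\alpha=\frac12$. The left side would be $-P_{-1/r}^{-1/2}(L)$, which
tends to $0$ as $p\to1$. The right side is unbounded as $p\to1$, because
\cite[\S\,14.5(iii)]{DLMF}
\[
\FQ_\nu^{-1/2}(\cos\theta)=\sqrt{\frac{\pi}{2\sin\theta}}\;
\frac{\cos[(\nu+\frac12)\theta]}{\nu+\frac12}.
\]
According to \cite[\S\,5]{Maier}, the auxiliary function was chosen so as to
make these identities hold; \eqref{eq:tilde} is thus the intended definition.
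If the printed one is retained, the identities must be changed as follows.

\begin{corollary}
Let $r=4$ or\/ $6$, and $\alpha\in\mathbb C$. On the curve\/ $\mathcal C_r$,
for\/ $1<p<p_*$,
\[
\csc(\pi/r)\,\check P_{-1/r}^{-\alpha}(L)
=C_rA\Bigl[\tfrac2\pi\cos(\alpha\pi)\,\FQ_{k\alpha-1/2}^{-\alpha}(R)
-\sin(\alpha\pi)\,\FP_{k\alpha-1/2}^{-\alpha}(R)\Bigr].
\]
\end{corollary}

\begin{proof}
Substitute $I_r(i)$ and $I_r(\overline i)$ into \eqref{eq:compare}, with
$\nu=-1/r$ and $\mu=-\alpha$.
\end{proof}

\end{document}
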